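\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\U}{\mathbb U}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\Lat}{\mathbb L}
\newcommand{\Liq}{\mathcal L}
\newcommand{\En}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\Hil}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\bq}{\mathbf q}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{{\bf Random plane partitions of fixed volume}}
\author{Claude}
\date{Autonomous unpublished manuscript}
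\maketitle

\begin{abstract}
A plane partition of $n$ is a stack of $n$ unit cubes in the corner of an octant. The fluctuations of a random stack are well understood when the volume is left free and each stack has weight $q^{\text{volume}}$. We compare this measure with the uniform measure on plane partitions of $n$. It is proved that their total variation distance tends to zero on every region of diameter $o(n^{1/3})$, and its limit is computed on regions of size $n^{1/3}$. Consequently the incomplete beta process in the bulk and the Airy process at the facet edge persist at fixed volume. The Gaussian free field does not persist: its covariance acquires a rank one correction given by the Bloch--Wigner dilogarithm. The proof encodes the stack by semistandard tableaux and restores the volume constraint by a de-Poissonization argument. The required estimates come from the Cauchy identity, an exact diagonalization of the chain of diagonal slices, and the symmetry of the three axes.
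\end{abstract}

\section{Introduction}

In \cite{CK}, a uniformly random plane partition of given volume appears as the corner of a three-dimensional Ising crystal at zero temperature, and its limit shape is found. The finer results on this crystal concern a different measure, in which the volume is random. For that measure the local statistics in the bulk were found by Okounkov and Reshetikhin \cite{OR}, those at the facet edge by Ferrari and Spohn \cite{FS}, and the global fluctuations by Ahn \cite{Ahn}. Which of these results hold at fixed volume is the problem of the equivalence of ensembles, and it is the subject of this paper.

A plane partition is an array $\pi=(\pi_{ij})_{i,j\ge1}$ of non-negative integers, weakly decreasing in $i$ and in $j$, with finite sum $V$. We identify it with the set of cubes $(i,j,k)$, $1\le k\le\pi_{ij}$. Let $\U_n$ be the uniform measure on plane partitions with $V=n$. For $q=e^{-\eps}\in(0,1)$, let $\Prob_q$ be the measure on all plane partitions proportional to $q^V$. Then $\U_n=\Prob_q(\,\cdot\mid V=n)$. We define $q_n=e^{-\eps_n}$ by $\E_{q_n}V=n$, so that
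\begin{equation}
\eps_n\sim\bigl(2\zeta(3)/n\bigr)^{1/3}.
\end{equation}

Seen from the direction $(1,1,1)$, the stack is a lozenge tiling of the plane $\Pi=\{x\in\R^3: x_1+x_2+x_3=0\}$, which we equip with the measure $dx=dx_1dx_2$. The cube $(i,j,k)$ lies over the point $(j-i,\,k-j,\,i-k)$ of the triangular lattice $\Lat=\Pi\cap\Z^3$. The \emph{height} $H(x)$ is the number of cubes of $\pi$ over $x\in\Lat$. Thus $V=\sum_xH(x)$. The heights on a region determine the tiling there, as well as the position of the surface in space.

The statement of the results requires some notation. The map
\begin{equation}\label{map}
z\mapsto x=\Bigl(-2\log|z|,\ 2\log\Bigl|\frac{z}{1-z}\Bigr|,\ 2\log|1-z|\Bigr)
\end{equation}
is a diffeomorphism from the upper half plane $\HH$ onto an open set $\Liq\subset\Pi$, the \emph{liquid region}. We write $z(x)$ for its inverse, and identify functions on $\Liq$ with functions on $\HH$. A \emph{window} is a set $D\subset\Pi$ with non-empty interior which is the intersection of one or more closed half planes of the form $\{\pm x_j\le\tau\}$. Put
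\begin{equation}\label{rho}
\varrho(D)=\sup_\psi\frac{\bigl(\int_\Liq\psi\,dx\bigr)^2}{6\pi\zeta(3)\int_\HH|\nabla\psi|^2\,d^2z},
\end{equation}
where $\psi$ runs over the non-zero functions in $C_c^\infty(\Liq\setminus D)$. For $W\subset\Lat$, let $d_n(W)$ be the total variation distance between the laws of $(H(x))_{x\in W}$ under $\U_n$ and under $\Prob_{q_n}$.

\begin{thm}\label{main}
{\rm(i)} If the sets $W_n\subset\Lat$ have diameter $o(n^{1/3})$, then $d_n(W_n)\to0$.

{\rm(ii)} For every window $D$ we have $0<\varrho(D)\le1$ and
\begin{equation}
\lim_{n\to\infty}d_n\bigl(\Lat\cap\eps_n^{-1}D\bigr)=d_{TV}\bigl(N(0,1),\,N(0,\varrho(D))\bigr).
\end{equation}
The limit is positive if and only if $D$ meets $\Liq$.
\end{thm}

So no observation of a sub-macroscopic region, wherever it lies, can detect the volume constraint, and the order $o(n^{1/3})$ is best possible. As an example of (ii), the triangular half $(\pi_{ij})_{i\ge j}$ of the array has $\varrho=1/6$, and the limiting distance is about $0.41$.

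On the macroscopic scale the constraint changes the limit law. Let
$\mathcal B(z)=\im\Li_2(z)+\log|z|\arg(1-z)$ be the Bloch--Wigner dilogarithm.

\begin{thm}\label{global}
Let $f\in C_c(\Pi)$. Under $\U_n$, the sum
$\eps_n^2\sum_xf(\eps_nx)\bigl(H(x)-\E_{\U_n}H(x)\bigr)$
converges in distribution to a centered Gaussian variable with variance
\begin{equation}\label{condcov}
\iint_{\Liq\times\Liq}\biggl[\frac1{2\pi^2}\log\Bigl|\frac{z-\bar z'}{z-z'}\Bigr|-\frac{2\,\mathcal B(z)\mathcal B(z')}{3\pi^2\zeta(3)}\biggr]f(x)f(x')\,dx\,dx',
\end{equation}
where $z=z(x)$ and $z'=z(x')$.
\end{thm}

The limit is the Gaussian free field conditioned to have integral zero. By contrast, Theorem \ref{main}(i) carries every local limit theorem from $\Prob_q$ to $\U_n$. We record the two principal ones. The set $\mathfrak S=\{(j-i,\pi_{ij}-i):i,j\ge1\}$ lists the horizontal lozenges.

\begin{cor}\label{cor}
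The following hold under $\U_n$ as $n\to\infty$.

{\rm(i)} Let $(t_a,m_a)\in\Z^2$, $1\le a\le r$, be distinct points with fixed mutual differences, such that $\eps_n(t_a,m_a-t_a,-m_a)\to x\in\Liq$ with $x_1\ge0$. The probability that they all belong to $\mathfrak S$ tends to $\det[K(t_a-t_b,m_a-m_b)]_{a,b=1}^r$, where
\[
K(k,l)=\frac1{2\pi i}\int_{\overline{z(x)}}^{z(x)}(1-w)^kw^{-l-1}\,dw .
\]
The path crosses $(0,1)$ if $k\ge0$, and $(-\infty,0)$ if $k<0$.

{\rm(ii)} Let $\tau>0$, $T=1/(1-q_n)$, $b(\tau)=-2\log(1-e^{-\tau/2})$ and $\kappa=(2b''(\tau))^{1/3}$. The finite-dimensional distributions of
\[
s\mapsto T^{-1/3}\Bigl(\pi_{1,\,1+\lfloor\tau T+sT^{2/3}\rfloor}-Tb(\tau+sT^{-1/3})\Bigr)
\]
converge to those of $\kappa\mathcal A(\kappa s/2)$, where $\mathcal A$ is the stationary Airy$_2$ process. In particular the entries of the first row have GUE Tracy--Widom fluctuations of order $n^{1/9}$.
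\end{cor}

It is instructive to compare with ordinary partitions. There the $q$-measure has independent multiplicities, and the return to fixed size was carried out by Fristedt \cite{Fr} and Pittel \cite{Pi1}. For conditioned sums of independent variables, the distance between two centered Gaussians is known to arise as a limit \cite{DF}. For the one-dimensional interface of the planar Ising model, the effect of an area constraint on the Gaussian fluctuations was found in \cite{DH}. For plane partitions of fixed volume, the results known to us are the limit shape \cite{CK} and limit laws for particular statistics, such as the trace \cite{KM} and the largest parts and dimensions \cite{Mu,Pi2}. We know of no earlier proof of a bulk, Airy or free field limit for $\U_n$. The difficulty is that the heights have long range correlations, and that $V$ fluctuates on the scale $n^{2/3}$ while we must fix it exactly.

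\bigskip
The plan of the proof comes from Baik's work on lock step walkers \cite{Baik}. There, non-intersecting paths with a prescribed number of left moves are encoded by semistandard tableaux. The prescribed number is released by a geometric weight, so that Schur function identities apply, and is restored at the end by de-Poissonization. In our case the paths are $t\mapsto\lambda^t_r-r$, where $\lambda^t$ is the $t$-th diagonal of $\pi$, and the prescribed number is the area they sweep.

The de-Poissonization in \cite{Baik}, like that of Johansson \cite{Jo}, rests on monotonicity in the prescribed number. We know of no such relation between $\U_n$ and $\U_{n+1}$, and most local events are not monotone in any case. Three facts take its place. First, the Cauchy identity computes the mean square of the characteristic function of $V$ given a half plane. Second, the Markov chain $(\lambda^t)$ can be diagonalized. This shows that the complete microscopic configuration in a half plane predicts the rest of the surface no better than the free field does. Third, by the symmetry of the axes, this holds for half planes in six directions, and these cover the complement of any window. The last step is special to the octant, and we make no claim for boxed or skew plane partitions.

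\bigskip
Section \ref{sec-proof} contains the de-Poissonization argument and ends with the proofs of the results above. It uses one proposition on the height function under $\Prob_q$, which is proved in Section \ref{sec-asy}.

\section{Proof}\label{sec-proof}

We use the notation and standard identities of \cite[Chapter I]{Mac}. Put $v=6\zeta(3)$. Differentiating MacMahon's formula $\sum_\pi q^V=\prod_m(1-q^m)^{-m}$, we get, as $q\to1$,
\begin{equation}\label{meanvar}
\E_qV=\sum_{m\ge1}\frac{m^2q^m}{1-q^m}\sim\frac{2\zeta(3)}{\eps^3},\qquad
\Var_qV=\sum_{m\ge1}\frac{m^3q^m}{(1-q^m)^2}\sim\frac v{\eps^4}.
\end{equation}

Permutations of the three axes preserve $\Prob_q$. On $\Pi$ they are generated by $x\mapsto(x_2,x_3,x_1)$ and $x\mapsto(-x_1,-x_3,-x_2)$, so they permute the six forms $\pm x_j$ transitively. In the coordinate \eqref{map} these two maps are $z\mapsto1-1/z$ and $z\mapsto1/\bar z$, which are conformal and anticonformal.

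For $t\ge0$ let $\lambda^t=(\pi_{r,r+t})_{r\ge1}$ and $\lambda^{-t}=(\pi_{r+t,r})_{r\ge1}$. Plane partitions correspond bijectively to finitely supported sequences
\[
\cdots\prec\lambda^{-1}\prec\lambda^0\succ\lambda^1\succ\cdots,
\]
where $\nu\prec\mu$ means that $\mu/\nu$ is a horizontal strip. Since $V=\sum_t|\lambda^t|$, the sequence is a Markov chain under $\Prob_q$. It is the Schur process of \cite{OR}. We write $\F_t$ for the $\sigma$-field of $(\lambda^s)_{s\le t}$ and $\F_W$ for that of $(H(x))_{x\in W}$. If $W\subset\{x_1\le t\}$, then $\F_W\subset\F_t$.

For $t\ge0$, a chain $\mu=\lambda^t\succ\lambda^{t+1}\succ\cdots$ is a semistandard tableau of shape $\mu$. Summing over such chains gives
\begin{equation}\label{tableau}
\sum q^{|\lambda^{t+1}|+|\lambda^{t+2}|+\cdots}=s_\mu(\bq),\qquad\bq=(1,q,q^2,\dots).
\end{equation}
The corresponding sum over $(\lambda^s)_{s<t}$ is proportional to $q^{t|\mu|}s_\mu(\bq)$. For $t=0$ this is \eqref{tableau} reflected, and for $t>0$ it follows by induction from the Pieri rule. Using the Cauchy identity to normalize, we obtain for all $t\in\Z$
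\begin{equation}\label{slice}
\Prob_q(\lambda^t=\mu)=\frac{q^{(|t|+1)|\mu|}s_\mu(\bq)^2}{Z_t},\qquad
Z_t=\prod_{i,j\ge0}\frac1{1-q^{|t|+1+i+j}},
\end{equation}
and for $t\ge0$
\begin{equation}\label{step}
\Prob_q(\lambda^{t+1}=\nu\mid\lambda^t=\mu)=1_{\nu\prec\mu}\,q^{|\nu|}s_\nu(\bq)/s_\mu(\bq).
\end{equation}

The first lemma says that the cubes beyond a given diagonal smooth out the volume down to the lattice scale.

\begin{lem}\label{fourier}
For $t\ge0$ and $\omega\in\R$, with $\tilde q=qe^{i\omega}$,
\begin{equation}\label{cauchy}
\E_q\bigl|\E_q[e^{i\omega V}\mid\F_t]\bigr|^2=\exp\biggl\{-\sum_{m\ge1}\frac{q^{m(t+1)}}m\Bigl(\frac1{(1-q^m)^2}-\frac1{|1-\tilde q^m|^2}\Bigr)\biggr\}.
\end{equation}
Let $\sigma^2=\Var_qV$. For each $T>0$ there is $c>0$ such that, whenever $\frac12\le q<1$, $0\le t\le T/\eps$ and $|y|\le\pi\sigma$,
\begin{equation}\label{dom}
\bigl\|\E_q[e^{iyV/\sigma}\mid\F_t]\bigr\|_{L^2}\le e^{-c\min(y^2,|y|)}.
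\end{equation}
\end{lem}

\begin{proof}
By \eqref{tableau}, on the event $\lambda^t=\mu$ the modulus of the conditional expectation is $|s_\mu(1,\tilde q,\tilde q^2,\dots)|/s_\mu(\bq)$. When we square and average with \eqref{slice}, the factors $s_\mu(\bq)^2$ cancel. The Cauchy identity then gives \eqref{cauchy}.

Every term in the exponent is non-negative, and we keep only $m=1$. With $A=4q\sin^2(\omega/2)$, its bracket equals
\[
\frac{A}{(1-q)^2\bigl((1-q)^2+A\bigr)}\ge c'\min\bigl(\omega^2\eps^{-4},\eps^{-2}\bigr),\qquad|\omega|\le\pi .
\]
Take $\omega=y/\sigma$. By \eqref{meanvar}, $\sigma$ is comparable to $\eps^{-2}$, so $|y|\le C\eps^{-2}$. Since $q^{t+1}\ge e^{-T}/2$, we get \eqref{dom}.
\end{proof}

\begin{lem}[monotonicity]\label{mono}
If $|f|\le g$ on $\Lat$ and $\sum gH\in L^2(\Prob_q)$, then $\Var_q\sum fH\le\Var_q\sum gH$.
\end{lem}

\begin{proof}
The plane partitions inside a fixed box form a distributive lattice under union and intersection. On it the weight $q^V$ is log-modular and each $H(x)$ is increasing. The FKG inequality \cite{FKG} gives $\Cov(H(x),H(x'))\ge0$. As $H(x)\le V\in L^2$, this survives when the box increases to the octant. Now expand both variances as double sums.
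\end{proof}

For a function $f$ on $\Pi$, write
\begin{gather}
\langle f\rangle_q=\eps^2\sum_{x\in\Lat}f(\eps x)\bigl(H(x)-\E_qH(x)\bigr),\\
u_f(z)=\frac1{2\pi^2}\int_\Liq\log\Bigl|\frac{z-\overline{z(x)}}{z-z(x)}\Bigr|f(x)\,dx,\qquad
\En(f,g)=\int_\Liq u_f\,g\,dx.
\end{gather}
For $\psi\in C_c^\infty(\Liq)$, define $f_\psi\in C_c^\infty(\Liq)$ by $f_\psi\,dx=-\pi\Delta_z\psi\,d^2z$. Then $u_{f_\psi}=\psi$. The following proposition is proved in Section \ref{sec-asy}.

\begin{prop}\label{prop}
Let $q\to1$.

{\rm(i)} If $f$ is bounded and continuous, then $\En(|f|,|f|)<\infty$, and $\langle f\rangle_q$ converges to $N(0,\En(f,f))$ in distribution, with convergence of the variance.

{\rm(ii)} If $\psi\in C_c^\infty(\Liq\cap\{x_1>\tau_0\})$ and $\eps t_0\to\tau_0$, then $\E_q[\langle f_\psi\rangle_q\mid\F_{t_0}]\to0$ in $L^2$.

{\rm(iii)} The potential of the constant function is $u_1=\frac2\pi\mathcal B$.
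\end{prop}

Let $\Hil$ be the completion of $C_c^\infty(\HH)$ in the norm $\|\psi\|^2=\frac\pi v\int|\nabla\psi|^2d^2z$. Green potentials of finite energy belong to this space (see \cite{FOT} for this and the other standard facts on $\Hil$ used below). For bounded continuous $f,g$ and $\psi\in C_c^\infty(\Liq)$,
\begin{equation}\label{inner}
(u_f,u_g)=\frac1v\En(f,g),\qquad(u_f,\psi)=\frac1v\int f\psi\,dx .
\end{equation}
By Proposition \ref{prop}(i) and \eqref{meanvar}, $\En(1,1)=v$, that is, $\|u_1\|=1$.

For a window $D$ with interior $D^\circ$, let $\Hil_{\rm out}$ be the closure of $C_c^\infty(\Liq\setminus D)$ in $\Hil$. Let $\Hil_{\rm in}$ be the closure of $\{u_f:f\in C_c(\Liq\cap D^\circ)\}$.

\begin{lem}\label{split}
We have the orthogonal decomposition $\Hil=\Hil_{\rm in}\oplus\Hil_{\rm out}$, and $\varrho(D)$ is the squared norm of the projection of $u_1$ on $\Hil_{\rm out}$. Moreover $\varrho(D)>0$, and $\varrho(D)<1$ if and only if $D$ meets $\Liq$.
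\end{lem}

\begin{proof}
The two spaces are orthogonal by \eqref{inner}. Suppose that $u\perp\Hil_{\rm in}$. Then $u=0$ almost everywhere on $\Liq\cap D$, and we must show that $u\in\Hil_{\rm out}$. Treating the positive and negative parts separately, we may assume $u\ge0$. If $\psi_k\in C_c^\infty(\HH)$ tend to $u$, then so do $\min(u,\psi_k^+)$. Hence we may also assume that $u$ has compact support in $\Liq$.

On compact subsets of $\Liq$, the Dirichlet norms in the coordinates $x$ and $z$ are equivalent. Fix $x^0\in D^\circ$. As $r\downarrow1$, the function $u(x^0+(x-x^0)/r)$ tends to $u$. Since $D$ is convex, it vanishes on a neighborhood of $D$. Mollifying it shows that $u\in\Hil_{\rm out}$.

The description of $\varrho(D)$ now follows from \eqref{rho} and \eqref{inner}. Each $x_j$ takes all real values on $\Liq$, so $\Liq\setminus D$ is non-empty and $\varrho(D)>0$. If $D$ misses $\Liq$, then $\Hil_{\rm out}=\Hil$ and $\varrho(D)=1$. Otherwise there is a non-zero $f\ge0$ in $C_c(\Liq\cap D^\circ)$. Then $(u_1,u_f)>0$, and so $\varrho(D)<1$.
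\end{proof}

For the rest of this section $q=q_n$, $\eps=\eps_n$, $\sigma^2=\Var_qV$ and $X=(V-n)/\sigma$. We write $\Prob$ and $\E$ for $\Prob_q$ and $\E_q$.

\begin{lem}\label{cclt}
Let $D$ be a window, $\varrho=\varrho(D)$, $W=\Lat\cap\eps^{-1}D$ and $M=\E[X\mid\F_W]$. For each $y\in\R$,
\begin{equation}\label{ccf}
\E[e^{iyX}\mid\F_W]-e^{iyM-\varrho y^2/2}\to0\qquad\text{in }L^2(\Prob).
\end{equation}
Also $X\to N(0,1)$ and $M\to N(0,1-\varrho)$ in distribution.
\end{lem}

\begin{proof}
We compute the conditional mean of $X$ for nearby values of $q$ and integrate. For fixed $s\in\R$, let $\Prob^s$ be the measure with parameter $qe^{s/\sigma}=e^{-\eps_s}$. Then $\eps_s/\eps\to1$ and $d\Prob^s/d\Prob=e^{sX}/\E e^{sX}$. By \eqref{meanvar}, $\Var^sX\to1$ locally uniformly in $s$. Since $\Var^sX$ is the second derivative of $\log\E e^{sX}$,
\begin{equation}\label{mgf}
\E e^{sX}\to e^{s^2/2}.
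\end{equation}
In particular $X\to N(0,1)$. By the Cauchy--Schwarz inequality, for any random variable $G$,
\begin{equation}\label{contig}
\E|G|\le\bigl(\E e^{sX}\,\E e^{-sX}\bigr)^{1/2}\|G\|_{L^2(\Prob^s)}\le C\|G\|_{L^2(\Prob^s)},
\end{equation}
with $C$ locally uniform in $s$.

For $g$ the sum of a constant and a function in $C_c(\Pi)$, put
\[
Y_g=\sigma^{-1}\sum_xg(\eps x)\bigl(H(x)-\E H(x)\bigr),
\]
so that $Y_1=X$. The coefficients $\sigma^{-1}g(\eps x)$ and $v^{-1/2}\eps_s^2g(\eps_sx)$ differ by $o(\eps^2)$ uniformly in $x$. By Lemma \ref{mono}, $Y_g-\E^sY_g$ differs from $v^{-1/2}\langle g\rangle_{e^{-\eps_s}}$ by $o(1)$ in $L^2(\Prob^s)$. So Proposition \ref{prop} applies to $Y_g$ under $\Prob^s$. In particular $\Cov^s(Y_g,Y_{g'})\to(u_g,u_{g'})$.

Fix $\eta>0$. By Lemma \ref{split} there are $f\in C_c(\Liq\cap D^\circ)$ and $\psi\in C_c^\infty(\Liq\setminus D)$ with $\|u_1-u_f-\psi\|\le\eta$. Then $|(u_1,u_f)-(1-\varrho)|\le\eta$. Write
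\[
X=Y_f+Y_{f_\psi}+Y_g,\qquad g=1-f-f_\psi .
\]
The first term is $\F_W$-measurable. The third has limiting variance at most $\eta^2$ under $\Prob^s$.

For the second term, recall that the complement of $D$ is a union of open half planes $\{\pm x_j>\tau\}$. By a partition of unity, $\psi$ is a finite sum of functions $\psi'$, each supported in one of them. A symmetry takes this half plane to $\{x_1>\tau\}$ and takes $W$ into $\{x_1\le\lfloor\tau/\eps\rfloor\}$. It commutes with $\psi'\mapsto f_{\psi'}$, because it preserves $dx$ and is conformal or anticonformal in $z$. Proposition \ref{prop}(ii) therefore gives
\[
\E^s[Y_{f_\psi}\mid\F_W]-\E^sY_{f_\psi}\to0\qquad\text{in }L^2(\Prob^s).
\]
Writing $M(s)=\E^s[X\mid\F_W]$, we conclude that
\begin{equation}\label{proj}
\limsup_{n\to\infty}\bigl\|M(s)-Y_f-\E^s(X-Y_f)\bigr\|_{L^2(\Prob^s)}\le\eta .
\end{equation}

Next, by bounded convergence,
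\[
\E^s(X-Y_f)=\int_0^s\Cov^r(X,X-Y_f)\,dr\to s\bigl(1-(u_1,u_f)\bigr),
\]
and the limit is within $\eta|s|$ of $s\varrho$. Apply \eqref{proj} at $s$ and at $0$, use \eqref{contig}, and let $\eta\to0$. This gives
\[
\E\,|M(s)-M-s\varrho|\to0 .
\]
By \eqref{contig} the left side is bounded locally uniformly in $s$. Since $M(s)$ is the derivative of $\log\E[e^{sX}\mid\F_W]$, we obtain
\[
\log\E[e^{s(X-M)}\mid\F_W]=\int_0^s\bigl(M(r)-M\bigr)\,dr\to\frac{\varrho s^2}2\qquad\text{in }L^1(\Prob).
\]

Convergence of moment generating functions at all rational points implies weak convergence. So, given $y$ and $\delta>0$, there are finitely many points $s_j$ and a number $\delta'>0$ with the following property. If the moment generating function of a law is within $\delta'$ of $e^{\varrho s^2/2}$ at each $s_j$, then its characteristic function at $y$ is within $\delta$ of $e^{-\varrho y^2/2}$. Applying this to the conditional law of $X-M$ proves \eqref{ccf} in probability. It then holds in $L^2$, as both terms are bounded. Finally, taking expectations in \eqref{ccf} gives $\E e^{iyM}\to e^{-(1-\varrho)y^2/2}$.
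\end{proof}

We can now prove the results of Section 1.

\begin{proof}[Proof of Theorem \ref{main}]
We begin with (ii), in the notation of Lemma \ref{cclt}. By symmetry we may assume that $W\subset\{x_1\le t\}$ with $0\le t\le T/\eps$ for a fixed $T$. Fourier inversion gives
\[
\sigma\,\Prob(V=n\mid\F_W)=\frac1{2\pi}\int_{-\pi\sigma}^{\pi\sigma}\E[e^{iyX}\mid\F_W]\,dy .
\]
Since $\F_W\subset\F_t$, the $L^2$ norm of the integrand is bounded by the integrable function in \eqref{dom}. By \eqref{ccf} and dominated convergence, the integral differs from $(2\pi\varrho)^{-1/2}e^{-M^2/2\varrho}$ by $o(1)$ in $L^2$. In the same way \eqref{mgf} gives $\sigma\Prob(V=n)\to(2\pi)^{-1/2}$. Hence
\begin{equation}\label{density}
\frac{d\U_n}{d\Prob}\Big|_{\F_W}=\frac{\Prob(V=n\mid\F_W)}{\Prob(V=n)}=\varrho^{-1/2}e^{-M^2/2\varrho}+o(1)\qquad\text{in }L^2(\Prob).
\end{equation}
Therefore $d_n(W)\to\frac12\E|\varrho^{-1/2}e^{-\xi^2/2\varrho}-1|$, where $\xi$ has law $N(0,1-\varrho)$. If $\varrho=1$, this is zero. If $\varrho<1$, it is the distance between $N(0,1-\varrho)$ and $N(0,\varrho(1-\varrho))$, which by scaling is the distance between $N(0,1)$ and $N(0,\varrho)$. The other assertions of (ii) are in Lemma \ref{split}.

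For (i), it suffices to treat a subsequence along which the sets $\eps_nW_n$ either shrink to a point $x^0$ or escape to infinity. In the first case they eventually lie in any window $D$ with $x^0\in D^\circ$. A point has zero capacity, so the functions of $C_c^\infty(\Liq)$ vanishing near $x^0$ are dense in $\Hil$. Hence $\varrho(D)\to1$ as $D$ shrinks to $x^0$.

In the second case, after passing to a further subsequence and applying a symmetry, the sets eventually lie in $D=\{x_1\ge T\}$ for every $T$. Each function of $C_c^\infty(\Liq)$ is supported outside this window when $T$ is large, so $\varrho(D)\to1$ as $T\to\infty$. Since $d_n(W)$ increases with $W$, part (ii) gives $d_n(W_n)\to0$ in both cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
Let $Y=\langle f\rangle_q$. It is $\F_W$-measurable, where $W=\Lat\cap\{x_1\le T/\eps\}$ and $T$ is large. We have
\[
\E_{\U_n}e^{iY}=\int_{-\pi\sigma}^{\pi\sigma}\E e^{iY+iyX}\,dy\bigg/\int_{-\pi\sigma}^{\pi\sigma}\E e^{iyX}\,dy .
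\]
Both integrands are dominated by \eqref{dom}. Proposition \ref{prop}(i), applied to $f+yv^{-1/2}$, gives their limits. Evaluating the Gaussian integrals, we find
\[
\E_{\U_n}e^{iY}\to\exp\Bigl\{-\tfrac12\bigl(\En(f,f)-\En(f,1)^2/v\bigr)\Bigr\}.
\]
By Proposition \ref{prop}(iii), $\En(f,1)=\frac2\pi\int_\Liq\mathcal Bf\,dx$, so the variance is \eqref{condcov}. The same argument applies to each real multiple of $f$.

It remains to change the centering. Since $Y$ is bounded in $L^2(\Prob)$, \eqref{density} gives $\E_{\U_n}[|Y|;|Y|>L]\le C/L+o(1)$ for each $L>0$. Hence $\E_{\U_n}Y\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
With $\Prob_q$, $q\to1$, in place of $\U_n$, statement (i) is the bulk limit theorem of \cite{OR} and statement (ii) is the border step theorem of \cite{FS}. Whether $(t,m)\in\mathfrak S$ is determined by $H$ at the two points with $x_1=t$ and $x_3\in\{-m,-m-1\}$. For $t\ge0$ and $k\ge1$, we have $\pi_{1,1+t}\ge k$ if and only if $H(t,k-t-1,1-k)\ge1$. So the events in (i) depend on a set of bounded diameter, and each joint distribution function in (ii) depends on a set of diameter $O(n^{2/9})$. Theorem \ref{main}(i) applies.
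\end{proof}

\begin{rem}
Take $D=\{x_1\le\tau\}$ with $\tau\ge0$, and put $t=\lfloor\tau/\eps\rfloor$ and $\omega=y/\sigma$ in \eqref{cauchy}. The $m$-th term in the exponent is at most $Cy^2m^{-3}$ and tends to $y^2e^{-m\tau}/(vm^3)$. By \eqref{ccf} the left side of \eqref{cauchy} tends to $e^{-\varrho y^2}$. Hence $\varrho(D)=\Li_3(e^{-\tau})/(6\zeta(3))$. For $\tau=0$ this is the value $1/6$ quoted in Section 1.
\end{rem}

\section{Asymptotics of the height function}\label{sec-asy}

In this section we prove Proposition \ref{prop}. Part (i) is, up to the choice of test functions, a case of \cite{Ahn}. We derive it again because the same computation yields part (ii), which conditions on the whole microscopic configuration. The use of a Macdonald operator to compute moments follows \cite{BC,Ahn}. The diagonalization below is similar in spirit to Olshanski's Meixner and Charlier symmetric functions \cite{Ol}.

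Let $\Lambda$ be the algebra of real symmetric functions, with the inner product $\langle\cdot,\cdot\rangle$ in which the Schur functions are orthonormal. The adjoint of multiplication by the power sum $p_m$ is $p_m^\perp=m\,\partial/\partial p_m$. Let $Q$ be the automorphism $p_m\mapsto q^{m/2}p_m$. For $0<a<1$, put
\[
\alpha_m(a)=\frac{a^m}{1-q^m},\qquad
\Omega_a=\sum_\mu a^{|\mu|}s_\mu(\bq)\,s_\mu=\exp\sum_{m\ge1}\frac{\alpha_m(a)p_m}m .
\]
For $F\in\Lambda$, let $I_aF=F(p-\alpha(a))\,\Omega_a$, where $F(p-\alpha(a))$ is obtained by replacing each $p_m$ by $p_m-\alpha_m(a)$. With $a_t=q^{(|t|+1)/2}$, define the random variable $J_tF$ by
\begin{equation}
J_tF=\frac{\langle s_\mu,I_{a_t}F\rangle}{\langle s_\mu,\Omega_{a_t}\rangle}\qquad\text{on the event }\lambda^t=\mu .
\end{equation}

We shall use the following eigenvalue relation. For an integer $k\ge1$, let
\[
\Xi_+(w)=\exp\sum_{m\ge1}\frac{1-q^{-km}}m\,p_mw^m,\qquad
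\Xi_-(w)=\exp\Bigl\{-\sum_{m\ge1}\frac{1-q^{km}}m\,p_m^\perp w^{-m}\Bigr\},
\]
and let $[w^0]$ denote the constant term in $w$. Then
\begin{equation}\label{macdonald}
[w^0]\,\Xi_+(w)\Xi_-(w)\,s_\mu=E_k(\mu)\,s_\mu,\qquad
E_k(\mu)=1+(q^{k/2}-q^{-k/2})^2\sum_{(i,j)\in\mu}q^{k(j-i)} .
\end{equation}
This is the first Macdonald operator \cite[Section VI.4]{Mac} in its free field form \cite{FHHSY}, with both Macdonald parameters equal to $q^k$.

\begin{lem}\label{diag}
For every $t\in\Z$ and $F\in\Lambda$ the following hold.

{\rm(a)} $J_t$ is an isometry from $\Lambda$ into $L^2(\Prob_q)$, and $J_t1=1$.

{\rm(b)} $\E_q[J_{t\pm1}F\mid\lambda^t]=J_tQF$.

{\rm(c)} $E_k(\lambda^t)\,J_tF=J_tA_{k,t}F$, where $A_{k,t}=[w^0]\,\Phi(w)\Xi_+(w)\Xi_-(w)$ and
\[
\Phi(w)=\prod_{j=1}^k(1-a_tq^{-j}w)(1-a_tq^{j-1}/w).
\]
\end{lem}

\begin{proof}
Write $a=a_t$ and $\alpha_m=\alpha_m(a)$.

(a) By \eqref{slice}, $\Prob_q(\lambda^t=\mu)=\langle s_\mu,\Omega_a\rangle^2/\|\Omega_a\|^2$. So we must show that $I_a/\|\Omega_a\|$ is an isometry. The homogeneous components of $\Omega_a$ have geometrically decaying norms, and $p_m$ has norm at most $\sqrt{d+m}$ in degree $d$. Hence $p_m-\alpha_m$ and $p_m^\perp-\alpha_m$ act on $\Lambda\Omega_a$ and are adjoint to each other there. They satisfy the same commutation relations as $p_m$ and $p_m^\perp$, and the second annihilates $\Omega_a$. These relations determine all inner products, so $\langle I_aF,I_aF'\rangle=\langle F,F'\rangle\|\Omega_a\|^2$.

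(b) By the symmetry $t\mapsto-t$, it suffices to treat the pair $(t,t+1)$ with $t\ge0$, in both directions. Put $a'=a_{t+1}=aq^{1/2}$, and let $\Gamma$ be multiplication by $\exp\sum_ma^mp_m/m$. By the Pieri rule, $\langle s_\mu,\Gamma Qs_\nu\rangle=1_{\nu\prec\mu}\,a^{|\mu|-|\nu|}q^{|\nu|/2}$. So \eqref{slice} and \eqref{step} give
\[
\Prob_q(\lambda^t=\mu,\ \lambda^{t+1}=\nu)=\|\Omega_a\|^{-2}\,\langle s_\mu,\Omega_a\rangle\,\langle s_\mu,\Gamma Qs_\nu\rangle\,\langle s_\nu,\Omega_{a'}\rangle .
\]
The two assertions thus reduce to
\[
\Gamma QI_{a'}F=I_aQF,\qquad Q\Gamma^\perp I_aF=C\,I_{a'}QF,
\]
with $C$ independent of $F$. Its value is then fixed by taking $F=1$.

The first identity holds because $Q(p_m-\alpha_m(a'))=q^{m/2}(p_m-\alpha_m)$ and $\Gamma Q\Omega_{a'}=\Gamma\Omega_{aq}=\Omega_a$. For the second, $\Gamma^\perp$ is the substitution $p_m\mapsto p_m+a^m$. It may be applied to $I_aF$ degree by degree, since $\sum_m\alpha_ma^m\xi^m/m$ is analytic for $|\xi|<a^{-2}$. We have
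\[
Q(p_m+a^m-\alpha_m)=q^{m/2}p_m-q^m\alpha_m=q^{m/2}(p_m-\alpha_m(a')),
\]
and $Q\Gamma^\perp\Omega_a$ is a constant multiple of $\Omega_{a'}$. This proves the second identity.

(c) Apply \eqref{macdonald} to each homogeneous component of $I_aF$. We have $p_mI_a=I_a(p_m+\alpha_m)$ and $p_m^\perp I_a=I_a(p_m^\perp+\alpha_m)$. So moving $\Xi_\pm$ past $I_a$ produces scalar factors. As
\[
(1-q^{-km})\alpha_m=-\sum_{j=1}^k(aq^{-j})^m,\qquad(1-q^{km})\alpha_m=\sum_{j=1}^k(aq^{j-1})^m,
\]
the product of these factors is $\Phi(w)$. Only finitely many negative powers of $w$ occur, so the constant term is a finite sum.
\end{proof}

We now pass to the limit. On $\Pi$ we use the coordinates $\tau=x_1$ and $y=\max(x_2,-x_3)$, in which $dx=d\tau\,dy$. At the lattice point with coordinates $(t,c)$, the height $H$ is the number of boxes $(i,j)\in\lambda^t$ with $j-i=c$. On $\Liq$ we have $z=e^{-\tau/2+i\phi}$ with $0<\phi<\pi$, and \eqref{map} gives
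\begin{equation}\label{U}
U:=e^{-y}=|1-e^{-|\tau|/2+i\phi}|^2\le4 .
\end{equation}
For $f$ bounded on $\Liq$, put
\[
f_m(\tau)=\frac1{\pi m}\int f(\tau,y)\sin(m\phi)\,dy,
\]
where the integral is over the section of $\Liq$ at $\tau$. Expanding the logarithm, we have
\begin{equation}\label{green}
\frac1{2\pi^2}\log\Bigl|\frac{z-\bar z'}{z-z'}\Bigr|=\sum_{m\ge1}\frac{e^{-m|\tau-\tau'|/2}}{\pi^2m}\sin(m\phi)\sin(m\phi').
\end{equation}
The series is dominated by $-\pi^{-2}\log(1-e^{-|\tau-\tau'|/2})$, an integrable function of $\tau-\tau'$. The section at $\tau$ has length $2\log\coth(|\tau|/4)$, which is square integrable. So the dominating function has a finite integral $C_0$ over $\Liq\times\Liq$, and
\begin{equation}\label{energy}
\En(f,f)=\sum_mm\iint f_m(\tau)f_m(\tau')e^{-m|\tau-\tau'|/2}\,d\tau\,d\tau'\le C_0\sup_\Liq|f|^2 .
\end{equation}
If $f$ vanishes for $\tau\le\tau_0$, we also put
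\begin{equation}\label{N}
\mathcal N(f)=\sum_mm\Bigl(\int f_m(\tau)e^{-m(\tau-\tau_0)/2}\,d\tau\Bigr)^2\le C_0\sup_\Liq|f|^2 .
\end{equation}
The bound holds because $\tau+\tau'-2\tau_0\ge|\tau-\tau'|$ on the support.

Let $\mathcal P$ be the linear span of the functions $\chi(\tau)U^k$, with $\chi\in C_c(\R)$ and $k\ge1$.

\begin{lem}\label{poly}
Let $f\in\mathcal P$ and $q\to1$. All moments of $\langle f\rangle_q$ converge to those of $N(0,\En(f,f))$. If the coefficients $\chi$ are supported in $(\tau_0,\infty)$ and $\eps t_0\to\tau_0$, then
\begin{equation}\label{condlim}
\bigl\|\E_q[\langle f\rangle_q\mid\F_{t_0}]\bigr\|_{L^2}^2\to\mathcal N(f).
\end{equation}
\end{lem}

\begin{proof}
Write $\langle f\rangle_q=\eps\sum_tS_t$, where
$S_t=\eps\sum_cf(\eps t,\eps c)(H(t,c)-\E_qH(t,c))$.
Only $O(1/\eps)$ values of $t$ contribute.

First let $f=\chi(\tau)U^k$. Let $\gamma_m(\tau)=\frac1\pi\int_0^\pi U^k\cos(m\phi)\,d\phi$, which vanishes for $m>k$. An integration by parts gives
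\[
f_m(\tau)=\frac{\chi(\tau)}{\pi m}\int_0^\pi U^{k-1}\frac{\partial U}{\partial\phi}\sin(m\phi)\,d\phi=-\frac{\chi(\tau)\gamma_m(\tau)}k .
\]
By \eqref{U}, the coefficients of $\Phi(w)=\sum\Phi_mw^m$ satisfy $\Phi_{\pm m}=\gamma_m(\eps t)+O(\eps)$, uniformly in $t$. The operator $A_{k,t}$ raises degrees by at most $k$. Each coefficient in the exponents of $\Xi_\pm$ is $-k\eps+O(\eps^2)$. Hence, on symmetric functions of bounded degree and uniformly in $t$,
\[
A_{k,t}=\Phi_0-k\eps\sum_{m=1}^k\gamma_m(\eps t)(p_m+p_m^\perp)+O(\eps^2).
\]
By Lemma \ref{diag}, $\E_qE_k(\lambda^t)=\langle1,A_{k,t}1\rangle=\Phi_0$. Therefore
\[
S_t=\eps\chi(\eps t)\,\frac{E_k(\lambda^t)-\Phi_0}{(q^{k/2}-q^{-k/2})^2}.
\]
Lemma \ref{diag}(c) now gives $S_t\,J_tF=J_tB_tF$, where
\begin{equation}\label{B}
B_t=\sum_mf_m(\eps t)(p_m+p_m^\perp)+O(\eps).
\end{equation}
By linearity \eqref{B} holds for every $f\in\mathcal P$, with a finite sum over $m$.

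For $t_1\le\dots\le t_r$, the Markov property and Lemma \ref{diag}(b) give
\[
\E_q[S_{t_1}\cdots S_{t_r}]=\bigl\langle1,\ B_{t_1}Q^{t_2-t_1}B_{t_2}\cdots Q^{t_r-t_{r-1}}B_{t_r}1\bigr\rangle .
\]
All vectors here have bounded degree and $\|Q\|\le1$. So dropping the errors in \eqref{B} changes the right side by $O(\eps)$, uniformly in the $t_i$. Then move each $p_m^\perp$ to the right, using $p_m^\perp Q=q^{m/2}Qp_m^\perp$ and $[p_m^\perp,p_l]=m\delta_{ml}$. The result is the sum, over all pairings of $\{1,\dots,r\}$, of
\[
\prod_{\{i,j\}}\ \sum_mm\,f_m(\eps t_i)f_m(\eps t_j)\,q^{m|t_i-t_j|/2}.
\]
Summing over the $t_i$ with weight $\eps^r$ produces Riemann sums. By \eqref{energy} their limits are the moments of $N(0,\En(f,f))$.

For the second assertion, all contributing $t$ exceed $t_0$ when $\eps$ is small. Since $S_t=J_tB_t1$, Lemma \ref{diag}(b) gives
\[
\E_q[\langle f\rangle_q\mid\F_{t_0}]=J_{t_0}\Bigl(\sum_mp_m\;\eps\sum_tf_m(\eps t)\,q^{m(t-t_0)/2}\Bigr)+O(\eps)\qquad\text{in }L^2 .
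\]
As $J_{t_0}$ is an isometry and $\langle p_m,p_l\rangle=m\delta_{ml}$, we obtain \eqref{condlim}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
First let $f\in C_c(\Pi)$. As a function of $(\tau,U)$, it is uniformly continuous and vanishes near $U=0$. Let $\tilde f$ be its Bernstein polynomial in $U$ on $[0,6]$, of degree so large that $|f-\tilde f|\le\eta$ for $U\le6$. Then $\tilde f\in\mathcal P$, and its support in $\tau$ is contained in that of $f$. Choose $\chi\in C_c(\R)$ with $0\le\chi\le1$ and equal to $1$ on this support. For all large integers $L$,
\[
|f-\tilde f|\le\eta+\chi(\tau)(U/5)^L\qquad\text{on }\Pi .
\]
By Lemmas \ref{mono} and \ref{poly}, together with \eqref{meanvar}, \eqref{U} and \eqref{energy},
\[
\limsup_{q\to1}\|\langle f-\tilde f\rangle_q\|_{L^2}\le\eta\sqrt v+\sqrt{C_0}\,(4/5)^L .
\]
We may let $L\to\infty$. By \eqref{energy} and \eqref{N}, $\En(f-\tilde f,f-\tilde f)\le C_0\eta^2$, and the same bound holds for $\mathcal N(f-\tilde f)$ when it is defined. Letting $\eta\to0$ proves (i) for $f\in C_c(\Pi)$. It also extends \eqref{condlim} to all $f\in C_c(\{x_1>\tau_0\})$.

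For $f=f_\psi$ as in (ii), we have $e^{-m\tau/2}\sin(m\phi)=\im z^m$, which is harmonic. Hence
\[
\int f_m(\tau)e^{-m\tau/2}\,d\tau=-\frac1m\int_\HH\Delta\psi\,\im z^m\,d^2z=0 .
\]
So $\mathcal N(f_\psi)=0$, which proves (ii).

To finish (i) we must control the region far from the origin. By \eqref{slice} and the Cauchy identity, $|\lambda^t|$ is distributed as a sum of independent geometric variables with parameters $q^{|t|+1+i+j}$, $i,j\ge0$. Thus $\Var_q|\lambda^t|\le C\eps^{-2}q^{|t|}$ for $|t|\ge1/\eps$. By the triangle inequality,
\[
\bigl\|\langle1_{\{|x_1|\ge T\}}\rangle_q\bigr\|_{L^2}\le Ce^{-T/2},\qquad T\ge1,
\]
and by symmetry the same holds for $x_2$ and $x_3$. If $|g|\le1$ and $g$ vanishes where $\max_j|x_j|<T$, Lemma \ref{mono} gives $\|\langle g\rangle_q\|_{L^2}\le3Ce^{-T/2}$. Also $\En(g,g)\to0$ as $T\to\infty$, uniformly in such $g$, by dominated convergence. Cutting off $f$ therefore proves (i) for all bounded continuous functions.

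Finally take $f=1$. By \eqref{U}, $\log U=-2\sum_me^{-m|\tau|/2}\cos(m\phi)/m$, and an integration by parts gives $f_m(\tau)=e^{-m|\tau|/2}/m$. By \eqref{green},
\[
u_1=\sum_{m\ge1}\frac{\sin m\phi}{\pi m}\int_\R e^{-m(|\tau-\tau'|+|\tau'|)/2}\,d\tau'
=\sum_{m\ge1}\frac{\sin m\phi}{\pi m}\,e^{-m|\tau|/2}\Bigl(|\tau|+\frac2m\Bigr).
\]
For $|z|<1$ we have $|\tau|=-2\log|z|$, and the sum is $\frac2\pi\mathcal B(z)$. Both sides are continuous on $\HH$ and invariant under $z\mapsto1/\bar z$. This proves (iii).
\end{proof}

\end{document}
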